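\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\detq}{\det\nolimits_q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{center}
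\textbf{\LARGE Transfer matrix spectrum of the open\\[4pt] Bazhanov--Stroganov chain\\[6pt] for all bulk and boundary parameters}

\vspace{20pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{itemize}
\item[ ] \textbf{Abstract.} We determine the spectrum of the boundary transfer matrix in the cyclic representations of the 6-vertex reflection algebra, for $N$ sites and a root of unity of odd order $p$. No constraint and no genericity assumption is placed on the Bazhanov--Stroganov parameters or on the two boundary matrices. The eigenvalues are exactly the solutions of one explicit functional equation, and the dimension of each generalized eigenspace is the multiplicity of the corresponding solution. We then prove that the spectrum is simple whenever three explicit polynomials of degree at most $N$ have no common zero on the projective line. In that case a determinant formula gives all the eigenstates, and their wave functions are separated. The results include homogeneous chains and allow for Jordan blocks. We also derive a Baxter $T$-$Q$ equation which holds at all values of the parameters.
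\end{itemize}

\tableofcontents

\section{Introduction}

Integrable open chains are built from the reflection equation \cite{Che,Skl}. For the 6-vertex $R$-matrix at a root of unity, the cyclic Lax operator of Bazhanov and Stroganov \cite{BS} and the general boundary matrices of \cite{dVGR,GZ} give a large family of such chains. It contains the open lattice sine-Gordon model and the open XXZ chain of spin $(p-1)/2$.

Maillet, Niccoli and Pezelier \cite{MNP1} studied this family by separation of variables (SoV). Their main theorem describes the eigenvalues by a discrete system of equations, asserts that the spectrum is simple, and gives the eigenstates. It assumes that one boundary matrix is triangular, that $a_n^p+b_n^p=0$ at every site, and that some non-resonance conditions hold, one of which excludes homogeneous chains. In \cite{MNP2} the same authors used gauge transformations to treat general boundary matrices and Lax operators. That result is stated for almost all parameters. Its genericity conditions involve the zeros of a gauge transformed $\mathcal B$-operator, which are not explicit in general.

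A second approach uses fusion \cite{MN,Zhou} and its truncation at roots of unity \cite{BS,Tar,Nep}. In this way Xu, Hao, Yang, Cao, Yang and Shi \cite{Xu} obtained a functional relation for the general open chain, and an inhomogeneous $T$-$Q$ equation of the kind introduced in \cite{CYSW}. Such a relation is a necessary condition on an eigenvalue. It does not say which solutions occur, or how often. Related identities have recently been used for a periodic clock chain \cite{LLB}, and for quantized six-vertex models \cite{IKTY}, where they fix the spectrum up to multiplicities.

Here we remove genericity from the description of the spectrum. Theorem \ref{th:spec} shows that, at \emph{every} value of the parameters, every solution of the functional relation is an eigenvalue, with the same multiplicity. Simplicity cannot hold everywhere, since the transfer matrix may even vanish. Theorem \ref{th:simple} proves it under an explicit coprimality condition, which is read off from a product of numerical $2\times2$ matrices, and constructs the eigenstates. Corollary \ref{cor:tri} applies the method to the representations of \cite{MNP1}, homogeneous chains included. We also find that the discrete system of \cite{MNP1} needs an additional term when $c_n^p+d_n^p\neq0$; see Section \ref{sec:tri}.

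Several ingredients come from earlier work. The truncation identity is that of \cite{Xu}, and the averages of the bulk monodromy matrix are Tarasov's \cite{Tar}. In \cite{Xu} the boundary part of the identity is reported as the outcome of a calculation, which is displayed for $p=3$. We therefore prove it for all odd $p$, with closed formulas for the boundary averages. Proving completeness by comparing the algebra of conserved charges with a finite quotient of a polynomial ring is the strategy used for rational spin chains in \cite{MTV,CLV}. Bases generated by the conserved charges are due to Maillet and Niccoli \cite{MaNi}. Our argument for the independence of the classical flows adapts the standard one for Mumford's systems \cite{Mum}. The step that gives simplicity is Proposition \ref{pr:cyclic}: if the \emph{classical} Hamiltonians are independent at a point, then the \emph{quantum} Hamiltonians have a cyclic vector there.

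Section 2 fixes the notation and states the truncation identity. Section 3 characterizes the spectrum. Section 4 treats simplicity and the eigenstates, and Section 5 the $T$-$Q$ equation. The appendix proves the truncation identity.

\section{Cyclic representations and their averages}

Let $p\ge3$ be odd and let $q$ be a primitive $p$-th root of unity. We take $q^{1/2}=q^{(p+1)/2}$; the other square root only changes signs of parameters. We write
\begin{gather*}
s(x)=x^2-x^{-2},\qquad \Lambda=\lambda^2+\lambda^{-2},\qquad X=q+q^{-1},\\
\lambda_j=q^j\lambda,\qquad z=\lambda^p,\qquad Z=z^2+z^{-2}.
\end{gather*}
Then $\Lambda^2-X^2=s(\lambda q^{1/2})s(\lambda q^{-1/2})$ and $\prod_{j=0}^{p-1}s(\lambda_j)=s(z)$. Also $Z$ is a monic polynomial of degree $p$ in $\Lambda$.

\subsection{Transfer matrix and quantum determinant}

On $\cH=(\C^p)^{\otimes N}$, let $u_n,v_n$ act in the $n$-th factor, with $u_nv_n=qv_nu_n$ and $u_n^p=v_n^p=1$. The Lax operator is
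\begin{equation}\label{Lax}
L_n(\lambda)=\begin{pmatrix}
\lambda\alpha_nv_n-\beta_n\lambda^{-1}v_n^{-1}&u_n(q^{-1/2}a_nv_n+q^{1/2}b_nv_n^{-1})\\
u_n^{-1}(q^{1/2}c_nv_n+q^{-1/2}d_nv_n^{-1})&\gamma_n\lambda^{-1}v_n-\delta_n\lambda v_n^{-1}
\end{pmatrix},
\end{equation}
where $\alpha_n\gamma_n=a_nc_n$ and $\beta_n\delta_n=b_nd_n$. The monodromy matrix $M(\lambda)=L_N(\lambda q^{-1/2})\cdots L_1(\lambda q^{-1/2})$ satisfies $R(\lambda/\mu)M_1(\lambda)M_2(\mu)=M_2(\mu)M_1(\lambda)R(\lambda/\mu)$ \cite{BS}, with
\[
R(x)=\begin{pmatrix}qx-(qx)^{-1}&&&\\&x-x^{-1}&q-q^{-1}&\\&q-q^{-1}&x-x^{-1}&\\&&&qx-(qx)^{-1}\end{pmatrix}.
\]
Put $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\adj A=\varepsilon A^t\varepsilon^{-1}$. Transposition always refers to the auxiliary space. One has $M(\nu q^{1/2})\adj M(\nu q^{-1/2})=\detq M(\nu)$, where
\[
\detq M(\nu)=(-1)^N\prod_{n=1}^N\big(q^{-1}\alpha_n\delta_n\nu^2+q\beta_n\gamma_n\nu^{-2}+a_nd_n+b_nc_n\big).
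\]

We parametrize the boundary matrices linearly. For $k\in\C^4$ let
\begin{equation}\label{K}
K(x;k)=\begin{pmatrix}k_1x-k_2x^{-1}&k_3s(x)\\k_4s(x)&k_1x^{-1}-k_2x\end{pmatrix},
\qquad K_\pm(\lambda)=K(\lambda q^{\pm1/2};k^\pm).
\end{equation}
The notation of \cite{MNP1} corresponds to $k=(\zeta,\zeta^{-1},\kappa e^\tau,\kappa e^{-\tau})/(\zeta-\zeta^{-1})$. Define
\[
\mathcal U(\lambda)=(-1)^NM(\lambda)K_-(\lambda)\adj M(1/\lambda),\qquad \T(\lambda)=\tr K_+(\lambda)\,\mathcal U(\lambda).
\]
Both $K_-$ and $\mathcal U$ solve the reflection equation \cite{Skl,dVGR,GZ}
\begin{equation}\label{RE}
R(\lambda/\mu)\,\mathcal U_1(\lambda)R(\lambda\mu/q)\,\mathcal U_2(\mu)=\mathcal U_2(\mu)R(\lambda\mu/q)\,\mathcal U_1(\lambda)R(\lambda/\mu).
\end{equation}
This uses only $u_nv_n=qv_nu_n$ and holds for any $q$.

Let $\mathcal P$ be the set of all bulk and boundary parameters, zero values included. It is a product of $\C^8$ and $2N$ irreducible quadrics, so it is an irreducible variety.

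\begin{lemma}\label{le:T}
The operators $\T(\lambda)$ commute and form a polynomial in $\Lambda$ of degree at most $N+2$. The coefficient of $\Lambda^{N+2}$ and the values at $\Lambda=\pm X$ are the scalars
\begin{align}
\tau_\infty&=k_4^+k_3^-\textstyle\prod_n\alpha_n\beta_n+k_3^+k_4^-\prod_n\gamma_n\delta_n,\notag\\
\T(q^{1/2})&=(-1)^NX(k_1^+-k_2^+)(k_1^--k_2^-)\detq M(1),\label{central}\\
\T(iq^{1/2})&=-X(k_1^++k_2^+)(k_1^-+k_2^-)\detq M(i).\notag
\end{align}
\end{lemma}

\begin{proof}
Commutativity and the symmetries $\T(\lambda)=\T(-\lambda)=\T(1/\lambda)$ are standard \cite{Skl}, \cite[Section 3]{MNP1}. The degree and $\tau_\infty$ are read off from \eqref{Lax} and \eqref{K}. For the two values, use the formula for $\detq M$ together with $K(1;k)=k_1-k_2$, $K(i;k)=i(k_1+k_2)\sigma^z$ and $M(-\lambda)=(-1)^N\sigma^zM(\lambda)\sigma^z$.
\end{proof}

Let $\E$ be the affine space of polynomials in $\Lambda$ of degree at most $N+2$ with the data \eqref{central}. Its elements are
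\begin{equation}\label{coord}
\tau(\lambda)=\tau_0(\lambda)+(\Lambda^2-X^2)\sum_{|b|<N}t_{|b|}\lambda^{2b},\qquad t=(t_0,\dots,t_{N-1})\in\C^N.
\end{equation}
Here $\tau_0$ is the element of $\E$ for which $\tau_0-\tau_\infty\Lambda^N(\Lambda^2-X^2)$ has degree at most one. The same expansion of $\T(\lambda)$ defines commuting operators $\T_0,\dots,\T_{N-1}$. We denote by $\Sigma_\T\subset\E$ the set of joint eigenvalues. We call the spectrum \emph{simple} if every joint eigenspace is one-dimensional.

The quantum determinant of the open chain is
\begin{equation}\label{Delta}
\Delta(\nu)=\frac{s(q\nu)s(\nu/q)}{s(\nu q^{1/2})s(\nu q^{-1/2})}\det K(\nu;k^+)\det K(\nu;k^-)\detq M(\nu)\detq M(1/\nu).
\end{equation}
To factorize it, choose $r,r'$ with $r+r'=k_2^-$ and $rr'=-k_3^-k_4^-$, and put $g_-(\nu)=k_1^--r\nu^2-r'\nu^{-2}$. Define $g_+$ in the same way from $k^+$ if $N$ is odd, and from $(-k_2^+,-k_1^+,k_3^+,k_4^+)$ if $N$ is even. Then $g_\pm(\nu)g_\pm(1/\nu)=\det K(\nu;k^\pm)$. Set
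\[
g=(-1)^Ng_+g_-\detq M,\qquad \sa(\lambda)=\frac{s(\lambda q^{1/2})}{s(\lambda)}\,g(\lambda q^{-1/2}).
\]
With these choices
\begin{equation}\label{aprop}
\sa(\nu q^{1/2})\,\sa(q^{1/2}/\nu)=\Delta(\nu),\qquad \sa(q^{1/2})=\T(q^{1/2}),\qquad \sa(iq^{1/2})=\T(iq^{1/2}).
\end{equation}

\subsection{Averages and truncation identity}

For $k\in\C^4$ define $\bk\in\C^4$ by
\begin{equation}\label{Dickson}
\bk_3=k_3^p,\qquad \bk_4=k_4^p,\qquad \bk_i=r_i^p+(r_i')^p\quad(i=1,2),
\end{equation}
where $r_i+r_i'=k_i$ and $r_ir_i'=-k_3k_4$. Thus $\bk_1$ and $\bk_2$ are Dickson polynomials. The averaged matrices are the numerical matrices
\begin{gather*}
\bL_n(z)=\begin{pmatrix}\alpha_n^pz-\beta_n^pz^{-1}&a_n^p+b_n^p\\c_n^p+d_n^p&\gamma_n^pz^{-1}-\delta_n^pz\end{pmatrix},\qquad
\bM=\bL_N\cdots\bL_1,\qquad \bK_\pm(z)=K(z;\bk^\pm),\\
\bU(z)=(-1)^N\bM(z)\bK_-(z)\adj\bM(1/z).
\end{gather*}
We put
\begin{equation}\label{F}
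\bT(z)=\tr\bK_+(z)\bU(z),\qquad F(z)=\bT(z)-\prod_{j=0}^{p-1}g(\lambda_j)-\prod_{j=0}^{p-1}g(1/\lambda_j).
\end{equation}

For $\tau\in\E$ define $\tau^{(0)}=1$, $\tau^{(1)}=\tau$ and
\begin{equation}\label{rec}
\tau^{(n+1)}(\lambda)=\tau^{(n)}(\lambda)\tau(\lambda_n)-\Delta(\lambda_nq^{-1/2})\,\tau^{(n-1)}(\lambda).
\end{equation}
Define $\T^{(n)}$ in the same way. The following identity (compare \cite[Section 4]{Xu}) is proved in the appendix.

\begin{proposition}\label{pr:trunc}
At every point of $\mathcal P$,
\[
\T^{(p)}(\lambda)-\Delta(\lambda q^{-1/2})\,\T^{(p-2)}(q\lambda)=\bT(z)\,\mathrm{Id}_\cH .
\]
\end{proposition}

\section{$\T$-spectrum characterization for arbitrary parameters}

As in \cite{MNP1}, we use a $p\times p$ matrix $D_\tau(\lambda)$ with indices in $\mathbb Z/p\mathbb Z$. Its entries are zero except for
\[
(D_\tau)_{j,j}=\tau(\lambda_j),\qquad (D_\tau)_{j,j-1}=-\sa(\lambda_j),\qquad (D_\tau)_{j,j+1}=-\sa(1/\lambda_j).
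\]
Expand its determinant, using \eqref{aprop} and $\prod_j\sa(\lambda_j)=\prod_jg(\lambda_j)$. This gives
\begin{equation}\label{expand}
\det D_\tau(\lambda)-F(z)=\tau^{(p)}(\lambda)-\Delta(\lambda q^{-1/2})\,\tau^{(p-2)}(q\lambda)-\bT(z).
\end{equation}

\begin{lemma}\label{le:D}
Let $\tau\in\E$. The formula
\[
(\mathcal D_\tau Q)(\lambda)=\frac{\tau(\lambda)Q(\lambda)-\sa(\lambda)Q(\lambda/q)-\sa(1/\lambda)Q(q\lambda)}{\Lambda^2-X^2}
\]
defines an endomorphism of $\C[\Lambda]$, viewed as a free $\C[Z]$-module of rank $p$. One has $\det D_\tau=(Z^2-4)\det\mathcal D_\tau$. The polynomial $\det\mathcal D_\tau\in\C[Z]$ has degree at most $N$, and its coefficient of $Z^N$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
The numerator is invariant under $\lambda\to-\lambda$ and $\lambda\to1/\lambda$, so it is a rational function of $\Lambda$. On $\C^*$ it has at most simple poles, located at $\lambda^4=1$. There $\Lambda^2-4$ vanishes to second order, so the numerator is a polynomial in $\Lambda$. At $\lambda=q^{1/2}$ and $\lambda=iq^{1/2}$ we have $\sa(1/\lambda)=0$, $Q(\lambda/q)=Q(\lambda)$ and $\tau(\lambda)=\sa(\lambda)$. Hence the numerator is divisible by $\Lambda^2-X^2$.

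The map is $\C[Z]$-linear because $Z$ is invariant under $\lambda\to q\lambda$. For generic $\lambda$, the values $Q(\lambda_j)$ are coordinates on the fibre of $\C[\Lambda]$ over $Z$. In these coordinates $\mathcal D_\tau$ is the matrix $D_\tau(\lambda)$ with row $j$ divided by $s(\lambda_jq^{1/2})s(\lambda_jq^{-1/2})$. This gives the relation between the determinants. As $\lambda\to\infty$ the entries of this matrix are $O(\lambda^{2N})$, and their coefficients of $\lambda^{2N}$ involve $\tau$ only through $\tau_\infty$.
\end{proof}

There is at least one joint eigenvalue, and it satisfies $\det D_\tau=F$ by Proposition \ref{pr:trunc}. So $f=F/(Z^2-4)$ is a polynomial in $Z$ of degree at most $N$, and for all $\tau\in\E$
\begin{equation}\label{P}
\det\mathcal D_\tau-f=\sum_{|b|<N}P_{|b|}(t)\,z^{2b}.
\end{equation}
By \eqref{expand}, the $P_b$ are polynomials in $t$ and in the parameters. By Proposition \ref{pr:trunc}, $P_b(\T_0,\dots,\T_{N-1})=0$. Thus $\cH$ is a module over
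\[
\B=\C[t_0,\dots,t_{N-1}]/(P_0,\dots,P_{N-1}).
\]

\begin{lemma}\label{le:basis}
At every point of $\mathcal P$, the $p^N$ monomials $\prod_bt_b^{h_b}$ with $0\le h_b<p$ form a basis of $\B$. The structure constants in this basis are polynomials in the parameters.
\end{lemma}

\begin{proof}
The terms of highest degree in $t$ come from the product of the diagonal entries of $D_\tau$. So $P_b$ has degree $p$, and its top part is
\[
\sum_{b_0+\dots+b_{p-1}=pb}q^{2\sum_jjb_j}\prod_jt_{|b_j|},\qquad |b_j|<N .
\]
In this sum $\sum_jb_j^2\ge pb^2$, with equality only if all $b_j$ equal $b$. Order the monomials $\prod_b t_b^{h_b}$ first by total degree, then by $-\sum_bb^2h_b$, then lexicographically. The leading term of $P_b$ is then $t_b^p$, with coefficient $1$. These leading terms are pairwise coprime, so the $P_b$ form a Gr\"obner basis by Buchberger's criterion. Division by monic polynomials introduces no denominators.
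\end{proof}

We have $\B=\prod_\tau\B_\tau$, with one local algebra for each solution $\tau$ of $P_0=\dots=P_{N-1}=0$. The \emph{multiplicity} of the solution is $m(\tau)=\dim\B_\tau$. Put $J(\tau)=\det(\partial P_a/\partial t_b)$, so that $m(\tau)=1$ if and only if $J(\tau)\ne0$. Choose polynomials $P_{ab}$, for instance successive divided differences, such that
\[
P_a(t')-P_a(t)=\sum_bP_{ab}(t';t)\,(t_b'-t_b).
\]
For $\tau$ with coordinates $t$, define the operator
\begin{equation}\label{Pi}
\Pi_\tau=\det\nolimits_N\big[P_{ab}(\T_0,\dots,\T_{N-1};t)\big].
\end{equation}

\begin{theorem}\label{th:spec}
For every value of the bulk and boundary parameters, $\Sigma_\T$ is the set of $\tau\in\E$ such that
\begin{equation}\label{main}
\det D_\tau(\lambda)=F(\lambda^p).
\end{equation}
It is enough to impose \eqref{main} at any $N$ points whose values of $Z$ are distinct and different from $\pm2$. Moreover, for every $\tau\in\Sigma_\T$:
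\begin{itemize}
\item[\textsf{I)}] The generalized eigenspace of $\tau$ has dimension $m(\tau)$.
\item[\textsf{II)}] One has $\T(\lambda)\Pi_\tau=\Pi_\tau\T(\lambda)=\tau(\lambda)\Pi_\tau$ and $\tr\Pi_\tau=J(\tau)$. If $J(\tau)\neq0$, then $\Pi_\tau/J(\tau)$ is the spectral projector of $\tau$, and it has rank one.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal P^\circ\subset\mathcal P$ be the set where there are $p^N$ distinct joint eigenvalues. It is Zariski open, because it is the set where the characteristic polynomial of some combination $\sum_bx_b\T_b$ has nonzero discriminant. To see that it is not empty, take
\begin{equation}\label{nilK}
k^-=(0,0,1,0),\qquad k^+=(0,0,0,1),
\end{equation}
with $\alpha_n=1/\beta_n=2^n$ and all other bulk parameters zero. Then
\[
\T(\lambda)=(\Lambda^2-X^2)\prod_{n=1}^N\big(\Lambda-4^nq^{-1}v_n^2-4^{-n}qv_n^{-2}\big),
\]
which has $p^N$ distinct joint eigenvalues.

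On $\mathcal P^\circ$ the joint eigenvalues give $p^N$ distinct characters of $\B$. Since $\dim\B=p^N$, it follows that $\cH\simeq\B$ as modules. Hence
\begin{equation}\label{char}
\det\nolimits_\cH\Big(\xi-\sum_bx_b\T_b\Big)=\det\nolimits_\B\Big(\xi-\sum_bx_bt_b\Big)
\end{equation}
on $\mathcal P^\circ$. By Lemma \ref{le:basis}, both sides are polynomials in the parameters. As $\mathcal P$ is irreducible, \eqref{char} holds on all of $\mathcal P$.

Now fix the parameters and factor both sides into linear forms in $(\xi,x)$. On the left, the factors correspond to joint eigenvalues, and the exponents are the dimensions of the generalized eigenspaces. On the right, the factors correspond to solutions of \eqref{main}, and the exponents are the $m(\tau)$. Unique factorization gives the description of $\Sigma_\T$ and \textsf{I)}. The statement about $N$ points holds because \eqref{P} has degree less than $N$ in $Z$.

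For \textsf{II)}, we have $\sum_bP_{ab}(\T;t)(\T_b-t_b)=0$ for all $a$. Cramer's rule gives $\Pi_\tau(\T_b-t_b)=0$. In the same way $\det P_{ab}(t';t)=0$ for every solution $t'\neq t$. Therefore $\tr\Pi_\tau=m(\tau)J(\tau)$. This equals $J(\tau)$, since $J(\tau)=0$ when $m(\tau)>1$. The last assertion follows from \textsf{I)}.
\end{proof}

A chain is \emph{homogeneous} if its bulk parameters do not depend on $n$.

\begin{corollary}\label{cor:hom}
For every $N$, the transfer matrix is diagonalizable with simple spectrum on a dense Zariski open subset of the homogeneous chains.
\end{corollary}

\begin{proof}
The homogeneous chains form an irreducible variety, so we need only find one in $\mathcal P^\circ$. We use a chain of Baxter's free parafermion type \cite{Bax}. Take \eqref{nilK}, with $\alpha_n=1/\beta_n=2$, $a_n=-d_n=1$ and the other bulk parameters zero. Then $g=0$ and
\[
\bM_{11}(z)=\prod_{m=1}^N\Big(2^pz-\frac1{2^pz}-2\cos\frac{\pi m}{N+1}\Big).
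\]
This function has $2N$ distinct real zeros in $(-1,1)$, symmetric about $0$. So $f=(-1)^N\bM_{11}(z)\bM_{11}(1/z)$ has $N$ distinct roots $Z_m>2$. Write $\tau=(\Lambda^2-X^2)\prod_m(\Lambda-\Lambda_m)$. Equation \eqref{main} reads $\prod_m(Z-Z(\Lambda_m))=\prod_m(Z-Z_m)$. It has $p^N$ distinct solutions, and all of them are eigenvalues by Theorem \ref{th:spec}.
\end{proof}

\section{Simplicity of the $\T$-spectrum and SoV basis}

\subsection{Deformation of the representation}

Replace $u_n$ and $v_n$ in \eqref{Lax} by $U_n^{1/p}u_n$ and $V_n^{1/p}v_n$, where $U_n,V_n$ are numbers close to $1$. This is a change of parameters inside $\mathcal P$. It preserves $\detq M$ and $\tau_\infty$, and hence $\E$ and $D_\tau$. The averaged Lax matrix becomes
\begin{equation}\label{classL}
\bL_n(z)=\begin{pmatrix}\alpha_n^pzV_n-\beta_n^p/(zV_n)&U_n(a_n^pV_n+b_n^p/V_n)\\U_n^{-1}(c_n^pV_n+d_n^p/V_n)&\gamma_n^pV_n/z-\delta_n^pz/V_n\end{pmatrix}.
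\end{equation}
In \eqref{P} only $f$ changes, and it changes by a polynomial of degree less than $N$. We call a point of $\mathcal P$ \emph{regular} if the $2N$ derivatives $\partial f/\partial U_n$ and $\partial f/\partial V_n$, taken at $U=V=1$, span the space $\C[Z]_{<N}$ of such polynomials.

\begin{proposition}\label{pr:cyclic}
At a regular point, $\cH$ is isomorphic to $\B$ as a $\B$-module.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of formal power series in the $2N$ variables $U_n-1$, $V_n-1$. Put $\widehat\B=\mathcal O[t]/(P_0,\dots,P_{N-1})$, with the deformed $P_b$. By the proof of Lemma \ref{le:basis}, it is free of rank $p^N$ over $\mathcal O$. It acts on $\widehat\cH=\cH\otimes\mathcal O$ through the deformed $\T_b$.

Since $\mathcal O$ is complete, $\widehat\B=\prod_\tau\widehat\B_\tau$ with each $\widehat\B_\tau$ local, and accordingly $\widehat\cH=\bigoplus_\tau\widehat\cH_\tau$. Both $\widehat\B_\tau$ and $\widehat\cH_\tau$ are direct summands of free $\mathcal O$-modules, so they are free. Both have rank $m(\tau)$, by Theorem \ref{th:spec}.

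The ring $\widehat\B_\tau$ is the quotient of a power series ring in $3N$ variables by the $N$ elements $P_b$. At a regular point their linear parts are independent. So $\widehat\B_\tau$ is a regular local ring of dimension $2N$. The variables of $\mathcal O$ form a regular sequence of length $2N$ on $\widehat\cH_\tau$.

Over a regular local ring, a finitely generated module whose depth equals the dimension of the ring is free. This is a consequence of the Auslander--Buchsbaum formula \cite[Theorems 1.3.3 and 2.2.7]{BH}. Thus $\widehat\cH_\tau$ is free over $\widehat\B_\tau$. Its rank is one, by comparison of the ranks over $\mathcal O$. Now set $U=V=1$.
\end{proof}

\subsection{Independence of the classical flows}

The matrix \eqref{K} satisfies $K(1/z)=\adj K(z)$ and $K(-z)=-\sigma^zK(z)\sigma^z$. The matrix $\bU(z)$ inherits both properties, and its entries have degree at most $2N+2$ in $z^{\pm1}$. Therefore
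\begin{equation}\label{kappa}
\bU(z)=K(z;\kappa(Z))
\end{equation}
for a unique polynomial $\kappa(Z)$ with values in $\C^4$ and degree at most $N$. Put
\begin{equation}\label{w}
\bk^\circ=(\bk_2^+,\bk_1^+,\bk_3^+,\bk_4^+),\qquad \bw(Z)=\kappa(Z)\wedge\bk^\circ .
\end{equation}
Note that $\adj\bK_+(z)=-K(z;\bk^\circ)$. So for $Z\neq\pm2$, the equation $\bw(Z)=0$ says that $\bU(z)$ and $\adj\bK_+(z)$ are linearly dependent.

\begin{lemma}\label{le:Lax}
Use the Poisson bracket with $\{U_n,V_m\}=\delta_{nm}U_nV_n$ and $\{U_n,U_m\}=\{V_n,V_m\}=0$. Let
\[
G(z,Y)=K\Big(z;\frac{\kappa(Y)-\kappa(Z)}{Y-Z}\Big).
\]
Then
\begin{equation}\label{Laxeq}
\{f(Y),\bU(z)\}=\frac2{s(z)}\Big(\bU(z)\bK_+(z)G(z,Y)-G(z,Y)\bK_+(z)\bU(z)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix \eqref{classL} is \eqref{Lax} at $q=1$, with the parameters raised to the power $p$. Expanding \eqref{RE} to first order in $\log q$ therefore gives
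\begin{equation}\label{PB}
\{\bU_1(y),\bU_2(z)\}=[\bU_1(y)\bU_2(z),r(y/z)]+\bU_2(z)r(yz)\bU_1(y)-\bU_1(y)r(yz)\bU_2(z),
\end{equation}
where $(x-x^{-1})r(x)=\frac12(x+x^{-1})\sigma^z\otimes\sigma^z+2(\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+)$.

Write $A^0$ for the traceless part of $A$, and put $r_x(A)=\tr_1(A_1r(x))$. The map $r_x$ multiplies the diagonal of $A^0$ by $(x+x^{-1})/(x-x^{-1})$ and its other entries by $2/(x-x^{-1})$. For constant $k,l\in\C^4$, direct multiplication gives
\[
\big(K(x;k)K(x;l)\big)^0=s(x)S(x),\qquad
S(x)=\begin{pmatrix}\pi_1+\pi_2s(x)&\pi_3x+\pi_4/x\\\pi_5x+\pi_6/x&-\pi_1-\pi_2s(x)\end{pmatrix},
\]
with constants $\pi_i$. Taking adjugates gives $(K(x;l)K(x;k))^0=s(x)S(1/x)$.

Let $Y=y^2+y^{-2}$. We have
\begin{gather*}
\Big(\frac yz-\frac zy\Big)\Big(yz-\frac1{yz}\Big)=Y-Z,\qquad
\Big(\frac yz\pm\frac zy\Big)\Big(yz\mp\frac1{yz}\Big)=s(y)\pm s(z),\\
y^{\pm1}\Big(yz-\frac1{yz}\Big)+y^{\mp1}\Big(\frac yz-\frac zy\Big)=s(y)z^{\pm1}.
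\end{gather*}
Entry by entry, these give $r_{y/z}(S(y))+r_{yz}(S(1/y))=2s(y)S(z)/(Y-Z)$. That is,
\begin{equation}\label{key}
r_{y/z}\big(K(y;k)K(y;l)\big)+r_{yz}\big(K(y;l)K(y;k)\big)=c\,\big(K(z;k)K(z;l)\big)^0,
\end{equation}
where $c=2(Y^2-4)/(s(z)(Y-Z))$.

Multiply \eqref{PB} by $\bK_+(y)$ in the first space and take the trace there. Apply \eqref{key} with $(k,l)=(\bk^+,\kappa(Y))$ and with $(k,l)=(\kappa(Y),\bk^+)$. With $\widetilde\bU=K(z;\kappa(Y))$, and all matrices on the right taken at $z$, we get
\[
\{\bT(y),\bU(z)\}=c\,\big(\bU(\bK_+\widetilde\bU)^0-(\widetilde\bU\bK_+)^0\bU\big)=c\,\big(\bU\bK_+\widetilde\bU-\widetilde\bU\bK_+\bU\big).
\]
Finally, $\widetilde\bU=\bU+(Y-Z)G$, and $\bT(y)-(Y^2-4)f(Y)$ does not depend on $U,V$.
\end{proof}

\begin{proposition}\label{pr:ann}
Suppose that $\bw$ has degree exactly $N$, and let $h(Z)$ be the greatest common divisor of its components. Let $\ell$ be a linear form on $\C[Z]_{<N}$ which vanishes on all $\partial f/\partial U_n$ and $\partial f/\partial V_n$ at $U=V=1$. Then $\ell$ vanishes on the multiples of $h$.
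\end{proposition}

\begin{proof}
For any linear form $\ell$, acting in the variable $Y$, put
\[
n_\ell(Z)=\ell\Big(\frac{\kappa(Y)-\kappa(Z)}{Y-Z}\Big).
\]
For the given $\ell$, the function $\ell(f(U,V)-f(1,1))$ has zero differential at $U=V=1$, so its Poisson brackets vanish there. By \eqref{Laxeq}, the expression $A(\adj B)C-C(\adj B)A$ vanishes for
\[
A=K(z;\kappa(Z)),\qquad B=K(z;\bk^\circ),\qquad C=K(z;n_\ell(Z)).
\]
This expression is trilinear and alternating. It defines a nonzero map $\bigwedge^3\mathrm{Mat}_2\to\mathrm{Mat}_2$ which commutes with left and right multiplication by $SL_2$. The target is irreducible and both spaces have dimension four, so the map is an isomorphism. Also $k\mapsto K(z;k)$ is an isomorphism when $z^4\neq1$. Hence $\kappa\wedge\bk^\circ\wedge n_\ell=0$.

Denote by a bar the image in $\C^4/\C\bk^\circ$. Then $\bar\kappa$ has degree $N$, and $\bar\kappa=h\bar\kappa'$ where the components of $\bar\kappa'$ are coprime. Since $\bar n_\ell$ is proportional to $\bar\kappa$ and has degree less than $N$,
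\begin{equation}\label{nform}
\bar n_\ell=\phi\,\bar\kappa'\quad\text{with }\phi\in\C[Z],\ \deg\phi<\deg h .
\end{equation}

The map $\ell\mapsto\bar n_\ell$ is injective. Indeed, if $\psi$ is a component of $\bar\kappa$ of degree $N$, the coefficients in $Z$ of $(\psi(Y)-\psi(Z))/(Y-Z)$ form a basis of $\C[Y]_{<N}$. So the forms satisfying \eqref{nform} make up a space of dimension at most $\deg h$. The forms vanishing on the multiples of $h$ make up a space of dimension $\deg h$. They satisfy \eqref{nform}, with $\phi=\ell((h(Y)-h(Z))/(Y-Z))$. The two spaces therefore coincide.
\end{proof}

\subsection{Eigenstates and their scalar products}

\begin{theorem}\label{th:simple}
Suppose that
\begin{equation}\label{cond}
\bw(Z)\ \text{has degree exactly $N$ and vanishes for no }Z\in\C .
\end{equation}
Then the point is regular. At every regular point $\T(\lambda)$ has simple spectrum, and:
\begin{itemize}
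\item[\textsf{I)}] For every $\tau\in\Sigma_\T$, the operator \eqref{Pi} has rank one. Writing $\Pi_\tau=|\tau\rangle\langle\tau|$ gives the right and left eigenstates, and $\langle\tau|\tau'\rangle=\delta_{\tau,\tau'}J(\tau)$.
\item[\textsf{II)}] Let $\langle S|$ be any covector with $\langle S|\tau\rangle\neq0$ for all $\tau\in\Sigma_\T$. The covectors
\[
\langle h_0,\dots,h_{N-1}|=\langle S|\prod_{b=0}^{N-1}\T_b^{h_b},\qquad 0\le h_b<p,
\]
form a basis of $\cH^*$. In this basis $\langle h_0,\dots,h_{N-1}|\tau\rangle=\langle S|\tau\rangle\prod_bt_b^{h_b}$.
\item[\textsf{III)}] The $\T_b$ generate a maximal commutative subalgebra of $\mathrm{End}\,\cH$, isomorphic to $\B$. They are simultaneously diagonalizable if and only if $J(\tau)\neq0$ for all $\tau\in\Sigma_\T$.
\end{itemize}
\end{theorem}

\begin{proof}
Under \eqref{cond} we have $h=1$ in Proposition \ref{pr:ann}, so the point is regular. At a regular point we may identify $\cH$ with $\B$, by Proposition \ref{pr:cyclic}. This gives \textsf{III)}.

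We use the following lemma \cite[Section 2.3]{BH}. Let $x_1,\dots,x_N$ and $y_1,\dots,y_N$ be regular sequences in a Noetherian local ring, with $x_a=\sum_bc_{ab}y_b$. Then the annihilator of the ideal $(y)$ modulo the ideal $(x)$ is generated by $\det(c_{ab})$.

Apply it in the local ring of $\C[t']$ at the point $t$, with $x_a=P_a(t')$ and $y_b=t_b'-t_b$. The $P_a$ form a regular sequence there because $\B_\tau$ is finite-dimensional. The annihilator is the eigenspace of $\tau$, which is nonzero. So this eigenspace is the line spanned by $\det P_{ab}(t';t)$. Hence the spectrum is simple and $\Pi_\tau\neq0$. Now \textsf{I)} follows from part \textsf{II)} of Theorem \ref{th:spec}.

By Lemma \ref{le:basis}, the $p^N$ covectors in \textsf{II)} span $\langle S|\B$. Their common kernel is therefore an invariant subspace. It contains no eigenstate, so it is zero. This proves \textsf{II)}.
\end{proof}

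Condition \eqref{cond} says that the three components of $\bar\kappa$, regarded as binary forms of degree $N$, have no common zero. Fix bulk parameters and $k^-$ such that $\kappa$ itself has degree $N$ and no zero. Then \eqref{cond} only requires $\bk^\circ$ to avoid the cone over the curve $\kappa(\mathbb P^1)\subset\mathbb P^3$. The map \eqref{Dickson} has finite fibres, so the excluded $k^+$ form a set of codimension at least two.

\subsection{Reduction to one triangular boundary matrix}\label{sec:tri}

For the representations of \cite{MNP1}, the possible zeros of $\bw$ are known in advance.

\begin{corollary}\label{cor:tri}
Let the bulk parameters be nonzero, with $b_n=-q^{2j_n-1}a_n$ for some integers $j_n$. Let $k_3^+=0$ and $k_3^-\neq0$. Choose $z_n$ with $z_n^2=(\beta_n/\alpha_n)^p$. Suppose that, for every $n$, the matrices $\bK_\pm(z_n)$ and $\bM(1/z_n)$ are invertible and one of the following holds:
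\begin{itemize}
\item[(a)] $\bM(z_n)\neq0$;
\item[(b)] $d_n=-q^{2j_n-1}c_n$, and $\bL_m(z_n)$ is invertible for all $m\neq n$.
\end{itemize}
Then the spectrum is simple and \textsf{I)}--\textsf{III)} of Theorem \ref{th:simple} hold. For a homogeneous chain, (a) is equivalent to $c_1^p+d_1^p\neq0$.
\end{corollary}

\begin{proof}
The $\bL_n$ are lower triangular. So $\kappa_3=\bk_3^-\prod_n(\alpha_n\beta_n)^p(Z-Z_n)$, where $Z_n=z_n^2+z_n^{-2}$. Since $\bk_3^\circ=0$ and $\bk^\circ\ne0$, the polynomial $\bw$ has degree $N$ and $h$ divides $\kappa_3$. The even function $\det\bM$ vanishes at $z_n$ and not at $1/z_n$, so $Z_n\neq\pm2$.

Suppose $h(Z_n)=0$. Then the singular matrix $\bU(z_n)$ is a multiple of the invertible matrix $\adj\bK_+(z_n)$. So $\bU(z_n)=0$, hence $\bM(z_n)=0$, and $n$ is of type (b). For a site of type (b), the invertibility assumptions give $z_m^2\neq z_n^{\pm2}$ for $m\ne n$, so $Z_n$ is a simple root of $\kappa_3$. A form $\ell$ as in Proposition \ref{pr:ann} is therefore a combination of the evaluations at the $Z_n$ of type (b).

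Let $n$ be of type (b). Then $\bL_n$ is diagonal and $\bL_n(z_n)=0$. Thus $\partial_{V_m}\bT(z_n)=0$ for $m\neq n$, while
\[
\partial_{V_n}\bT(z_n)=(-1)^N\tr\big(\Gamma_n\,\partial_{V_n}\bL_n(z_n)\big),\qquad
\Gamma_n=\bL_{n-1}\cdots\bL_1\bK_-\adj\bM(1/z_n)\,\bK_+\bL_N\cdots\bL_{n+1}.
\]
All factors of $\Gamma_n$ other than $\bK_-$ are invertible and lower triangular at $z_n$. Hence $(\Gamma_n)_{12}\neq0$.

The entries of $L_n$ have no matrix element between the eigenvectors $v_n=q^{j_n-1}$ and $v_n=q^{j_n}$. So the substitution $u_n\to\sigma u_n$, for $\sigma\in\C^*$, is realized by a diagonal similarity of $\cH$. It leaves all averaged matrices unchanged. It turns $\partial_{V_n}\bT(z_n)$ into a Laurent polynomial in $\sigma^p$, whose coefficient of $\sigma^{-p}$ is $\pm2c_n^p(\Gamma_n)_{12}\ne0$. After such similarities we may assume that $\partial_{V_n}\bT(z_n)\neq0$ at every site of type (b). Then $\ell=0$, and the point is regular.

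For a homogeneous chain, the first row of $\bL_1(z_1)$ is zero and the second is $(c_1^p+d_1^p)\big(1,\,a_1^p/(\alpha_1^pz_1)\big)$. This gives the last assertion.
\end{proof}

We now compare with \cite[Theorem 5.1]{MNP1}, in its version of July 2016. There the spectrum is described by $\det D_\tau=0$ at $N$ points with $z^2=z_n^2$, and $D_\tau$ is built from another factor $\sa'$ of $\Delta$. By \eqref{expand} and Theorem \ref{th:spec}, the right-hand side should in general be
\[
\bT(z)-\prod_j\sa'(\lambda_j)-\prod_j\sa'(1/\lambda_j).
\]
If $c_n^p+d_n^p=0$, all three terms vanish at $z_n$, and we recover the equation of \cite{MNP1}.

Otherwise the right-hand side cannot in general be omitted. For $N=1$, the function $\bT$ is the sum of
\[
(Z^2-4)\,\bk_3^-\,(\bk_1^+\alpha_1^p-\bk_2^+\beta_1^p)\,(c_1^p+d_1^p)
\]
and of terms which are invariant under $(a_1,b_1,c_1,d_1)\to(\sigma a_1,\sigma b_1,c_1/\sigma,d_1/\sigma)$. When the displayed term is nonzero, \eqref{main} shows that the spectrum depends on $\sigma^p$. The system in \cite{MNP1} does not depend on $\sigma$.

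\section{Functional equation of Baxter type}

An equation of the following shape is given for generic parameters in \cite{MNP2}; see also \cite{MNP1,Xu}. Lemma \ref{le:D} yields it at every point of $\mathcal P$.

\begin{theorem}\label{th:TQ}
Let $\tau\in\E$, and consider the equation
\begin{equation}\label{TQ}
\tau(\lambda)Q(\lambda)=\sa(\lambda)Q(\lambda/q)+\sa(1/\lambda)Q(q\lambda)+(\Lambda^2-X^2)f(Z),\qquad Q\in\C[\Lambda].
\end{equation}
\begin{itemize}
\item[\textsf{I)}] If $f\not\equiv0$ and $\tau\in\Sigma_\T$, then \eqref{TQ} has exactly one solution, and its degree is at most $(p-1)N$.
\item[\textsf{II)}] Let $\deg f=N$. If \eqref{TQ} has a solution which is not divisible by $Z-Z_0$ for any root $Z_0$ of $f$, then $\tau\in\Sigma_\T$.
\item[\textsf{III)}] If $f\equiv0$, then $\tau\in\Sigma_\T$ if and only if the homogeneous equation \eqref{TQ} has a nonzero solution.
\end{itemize}
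\end{theorem}

\begin{proof}
The equation is $\mathcal D_\tau Q=f$. By Theorem \ref{th:spec}, $\tau\in\Sigma_\T$ if and only if $\det\mathcal D_\tau=f$. This gives \textsf{III)}.

Let $\mathcal D_\tau^\sharp$ be the adjugate of $\mathcal D_\tau$ over $\C[Z]$. In case \textsf{I)}, the map $\mathcal D_\tau$ is injective and $Q=\mathcal D_\tau^\sharp1$ is a solution. The value $Q(\lambda)$ is a signed sum of minors of order $p-1$ of a matrix with entries $O(\lambda^{2N})$. This bounds the degree.

In case \textsf{II)} we have $(\det\mathcal D_\tau)\,Q=f\,\mathcal D_\tau^\sharp1$. By assumption, the greatest common divisor of the coordinates of $Q$ over $\C[Z]$ is coprime to $f$. So $f$ divides $\det\mathcal D_\tau$. The difference $\det\mathcal D_\tau-f$ has degree less than $N$, so it is zero.
\end{proof}

\section{Conclusions}

Equation \eqref{main} determines the spectrum of the open Bazhanov--Stroganov chain, with multiplicities, at every value of the parameters. At regular points it also determines the action of the conserved charges up to similarity, and \eqref{Pi} gives all the eigenstates.

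Regularity is a sufficient condition for simplicity, and we have not classified the degenerate cases. In particular, the homogeneous XXZ chain of spin $(p-1)/2$ with $N\geq2$ is covered by Theorems \ref{th:spec} and \ref{th:TQ}, but neither by \eqref{cond} nor by Corollary \ref{cor:tri}.

\appendix

\section{Appendix: proof of the truncation identity}

We carry out the fusion procedure of \cite{MN,Zhou}, regarding the boundary matrices as boundary states \cite{GZ}. This form of the construction has no singularity at roots of unity. Proposition \ref{pr:trunc} is an identity of rational functions, so we may assume $\lambda^{4p}\ne1$.

\subsection{Fused boundary matrices}

Let $V=\C^2$ have basis $e_1,e_2$, and let $\check R(x)$ be $R(x)$ followed by the flip of the two factors. For a list $\bmu=(\mu_1,\dots,\mu_n)$, let $\sigma_i\bmu$ be the list with $\mu_i$ and $\mu_{i+1}$ exchanged. Call a matrix $A(\bmu)$ on $V^{\otimes n}$, with operator entries, \emph{admissible} if
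\[
\check R_i(\mu_i/\mu_{i+1})A(\bmu)=A(\sigma_i\bmu)\check R_i(\mu_i/\mu_{i+1})\qquad\text{for all }i.
\]
Here $\check R_i$ acts in the factors $i$ and $i+1$. Products of admissible matrices are admissible. So is $M(\bmu)=M_1(\mu_1)\cdots M_n(\mu_n)$.

The matrix $\check r(x)=\check R(x)/(qx-(qx)^{-1})$ is symmetric and fixes $e_1\otimes e_1$ and $e_2\otimes e_2$. It satisfies the braid relation and $\check r(x)\check r(1/x)=1$. This has three consequences.
\begin{itemize}
\item[(i)] Every rearrangement of a generic list is realized by an invertible product of matrices $\check r$. This product depends only on the permutation, and it intertwines the matrices $M$ of the two lists.
\item[(ii)] If $A(\bmu)$ is admissible, so is $A(1/\bmu)^t$.
\item[(iii)] The entries of an admissible matrix between $e_i^{\otimes n}$ and $e_j^{\otimes n}$ are symmetric functions of $\bmu$.
\end{itemize}

We identify a matrix $\xi$ on $V^{\otimes n}$ with the vector $|\xi\rangle=\sum\xi_{IJ}\,e_I\otimes e_J$. Then $A\otimes B$ acts by $\xi\mapsto A\xi B^t$. We write $\langle\eta|\xi\rangle=\tr(\eta\xi)$. Put $\Xi_-(\mu)=K_-(\mu)\varepsilon$ and $\Xi_+(\mu)=(-1)^N\varepsilon^{-1}K_+(\mu)$, so that
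\[
\T(\mu)=\langle\Xi_+(\mu)|M(\mu,1/\mu)|\Xi_-(\mu)\rangle .
\]
Let $\rho(\bmu)$ realize the rearrangement of $(\mu_1,1/\mu_1,\dots,\mu_n,1/\mu_n)$ into $(\bmu,1/\bmu)$. It is a product of matrices $\check r(1/(\mu_i\mu_j))$, so it is regular and invertible when all $\mu_j\in q^{\mathbb Z}\lambda$. Define
\[
|\Xi_-(\bmu)\rangle=\rho(\bmu)\bigotimes_j|\Xi_-(\mu_j)\rangle,\qquad
\langle\Xi_+(\bmu)|=\Big(\bigotimes_j\langle\Xi_+(\mu_j)|\Big)\rho(\bmu)^{-1}.
\]
The two are related by
\begin{equation}\label{dual}
\Xi_+(\bmu)=\Xi_-(1/\bmu)^t\big|_{k^-\to k'},\qquad k'=(-1)^{N+1}(k_2^+,k_1^+,k_4^+,k_3^+).
\end{equation}
For $n=1$ this is read off from \eqref{K}. It follows for all $n$ because $(\rho(\bmu)^{-1})^t=\rho(1/\bmu)$.

The crossing relation $\varepsilon_1R^{t_1}(x)\varepsilon_1^{-1}=-R(1/(qx))$ gives
\begin{equation}\label{Xi2}
\Xi_-(\mu_1,\mu_2)=\frac{K_{-,1}(\mu_1)R(\mu_1\mu_2/q)K_{-,2}(\mu_2)\,(\varepsilon\otimes\varepsilon)}{\mu_1\mu_2/q-q/(\mu_1\mu_2)} .
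\end{equation}
This matrix is admissible by the reflection equation. Equivalently, the rearrangement which exchanges the pairs $(\mu_1,1/\mu_1)$ and $(\mu_2,1/\mu_2)$ sends $|\Xi_-(\mu_1)\rangle\otimes|\Xi_-(\mu_2)\rangle$ to $|\Xi_-(\mu_2)\rangle\otimes|\Xi_-(\mu_1)\rangle$. By (i), $\Xi_-(\bmu)$ is then admissible for all $n$. By (ii) and \eqref{dual}, so is $\Xi_+(\bmu)$.

\subsection{Fusion hierarchy}

From now on all $\mu_j$ lie in $q^{\mathbb Z}\lambda$. For a subspace $E\subset V^{\otimes n}$ preserved by the four factors below, put
\[
\T_E(\bmu)=\tr_E\big[\Xi_+(\bmu)M(\bmu)\Xi_-(\bmu)M(1/\bmu)^t\big].
\]
Call $E$ \emph{fused} if it is the intersection of the kernels of some (possibly none) of the $\check R_i(\mu_i/\mu_{i+1})$. Admissible matrices preserve fused subspaces.

\begin{lemma}\label{le:mult}
If $E'$ and $E''$ are fused for $\bmu'$ and $\bmu''$, then $\T_{E'\otimes E''}(\bmu',\bmu'')=\T_{E'}(\bmu')\,\T_{E''}(\bmu'')$.
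\end{lemma}

\begin{proof}
Say that a matrix $\xi$ represents $E$ if its image lies in $E$ and it agrees with $\Xi_-(\bmu)$ on $E$. In terms of vectors, this means $|\xi\rangle\in E\otimes V^{\otimes n}$ and $|\xi-\Xi_-(\bmu)\rangle\in V^{\otimes n}\otimes E^\perp$, where $\perp$ refers to the standard bilinear form. By block triangularity, $\T_E(\bmu)=\langle\Xi_+(\bmu)|M(\bmu,1/\bmu)|\xi\rangle$ for any such $\xi$.

Let $C$ realize the rearrangement of $(1/\bmu',\bmu'')$ into $(\bmu'',1/\bmu')$. Then
\[
\rho(\bmu',\bmu'')=(1\otimes C\otimes1)\big(\rho(\bmu')\otimes\rho(\bmu'')\big).
\]
The space $E''$ is an intersection of kernels of matrices $\check R_i$ which start at the list $\bmu''$. The space $(E')^\perp$ is a sum of images of matrices $\check R_i$ which end at the list $1/\bmu'$. By the braid relation, $C$ therefore maps $V^{\otimes n'}\otimes E''$ into $E''\otimes V^{\otimes n'}$, and $(E')^\perp\otimes V^{\otimes n''}$ into $V^{\otimes n''}\otimes(E')^\perp$.

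Hence, if $\xi'$ and $\xi''$ represent $E'$ and $E''$, the vector $(1\otimes C\otimes1)(|\xi'\rangle\otimes|\xi''\rangle)$ represents $E'\otimes E''$. Insert it in the formula for $\T_{E'\otimes E''}$ and move $C$ through $M$. It cancels the factor $C^{-1}$ in $\langle\Xi_+|$, and what remains is the stated product.
\end{proof}

Let $\omega=e_1\otimes e_2-e_2\otimes e_1$. Then $\ker\check R(q)=\C\omega$ and $\check R(1/q)=(q-q^{-1})\,\omega\omega^t$.

\begin{lemma}\label{le:qdet}
$\T_{\C\omega}(\nu q^{1/2},\nu q^{-1/2})=\Delta(\nu)$.
\end{lemma}

\begin{proof}
Let $\bmu=(\nu q^{1/2},\nu q^{-1/2})$. Suppose an admissible $A(\bmu)$ acts on $\omega$ by $\varphi(\nu)$. Admissibility at $1/\bmu$ gives $\omega\omega^tA(1/\bmu)=\varphi(1/\nu)\,\omega\omega^t$. So $A(1/\bmu)^t$ acts on $\omega$ by $\varphi(1/\nu)$.

For $A=M$ we have $\varphi=\detq M$. Comparing the four components gives
\[
R(\nu^2/q)K_2(\nu/q;k)\,\omega=s(\nu/q)K_2(\nu;k)\,\omega .
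\]
So for $A=\Xi_-$, formula \eqref{Xi2} gives $\varphi(\nu)=s(\nu/q)\det K(\nu;k^-)/s(\nu q^{-1/2})$. Now use \eqref{dual} and $\det K(1/\nu;k')=\det K(\nu;k^+)$. The product of the four eigenvalues is \eqref{Delta}.
\end{proof}

Let $S^n\subset V^{\otimes n}$ be the space of symmetric tensors. It is fused for $(\lambda_0,\dots,\lambda_{n-1})$. The map $\check R_n(1/q)$ on $S^n\otimes V$ has kernel $S^{n+1}$. Its image lies in $S^{n-1}\otimes\C\omega$, and it equals this space by counting dimensions. The map intertwines all admissible matrices, and traces are additive. By Lemmas \ref{le:mult} and \ref{le:qdet}, the traces over $S^n$ thus obey \eqref{rec}. Hence
\begin{equation}\label{fusion}
\T_{S^n}(\lambda_0,\dots,\lambda_{n-1})=\T^{(n)}(\lambda).
\end{equation}

\subsection{Truncation}

Let $\se^n_j$ be the sum of the basis tensors of $V^{\otimes n}$ with exactly $j$ factors $e_2$. Put $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $I_m=(q-q^{-1})^{-m}\check R_1(q)\check R_2(q^2)\cdots\check R_m(q^m)$. We claim that
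\begin{equation}\label{Im}
I_m(\se^m_j\otimes e_1)=[m]!\,[m+1-j]\,\se^{m+1}_j,\qquad I_m(\se^m_j\otimes e_2)=[m]!\,[j+1]\,\se^{m+1}_{j+1}.
\end{equation}
This is clear for $m=0$. The rightmost normalized factor of $I_m$ sends $\se^m_j\otimes e_1$ to
\[
[m+1]\,\se^{m-1}_j\otimes e_1\otimes e_1+\se^{m-1}_{j-1}\otimes\big([m]\,e_1\otimes e_2+e_2\otimes e_1\big).
\]
The first formula follows by induction, using $[m+1][m-j]+[j]=[m][m+1-j]$. The second follows by exchanging $e_1$ and $e_2$.

Since $[p-1-j]=-[j+1]$, formula \eqref{Im} gives
\[
(I_{p-2}\otimes1)(\se^{p-2}_j\otimes\omega)=-[p-2]!\,[j+1]\,\se^p_{j+1},\qquad 0\le j\le p-2 .
\]
So $I_{p-2}\otimes1$ is an isomorphism from $S^{p-2}\otimes\C\omega$ onto $W=\mathrm{span}(\se^p_1,\dots,\se^p_{p-1})$. It intertwines admissible matrices at $(\lambda_1,\dots,\lambda_{p-2},\lambda_0,\lambda_{p-1})$, where $S^{p-2}\otimes\C\omega$ is fused, with those at $\bmu=(\lambda_0,\dots,\lambda_{p-1})$. Hence admissible matrices at $\bmu$ preserve $W$, and
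\begin{equation}\label{TW}
\T_W(\bmu)=\Delta(\lambda q^{-1/2})\,\T^{(p-2)}(q\lambda).
\end{equation}

On $S^p/W$, an admissible matrix $A(\bmu)$ acts by the $2\times2$ matrix $\langle A\rangle$ of its entries between $e_1^{\otimes p}$ and $e_2^{\otimes p}$. In particular $\langle AB\rangle=\langle A\rangle\langle B\rangle$. For one site, $\langle M\rangle_{ab}=\prod_jL(\lambda_jq^{-1/2})_{ab}$. This equals $\bL(z)_{ab}$, because $\prod_j(xq^j+yq^{-j})=x^p+y^p$. By multiplicativity and (iii), for any $N$,
\begin{equation}\label{avM}
\langle M(\bmu)\rangle=\bM(z),\qquad\langle M(1/\bmu)^t\rangle=\bM(1/z)^t .
\end{equation}

\begin{lemma}\label{le:avK}
$\langle\Xi_-(\bmu)\rangle=\bK_-(z)\varepsilon$ and $\langle\Xi_+(\bmu)\rangle=(-1)^N\varepsilon^{-1}\bK_+(z)$.
\end{lemma}

\begin{proof}
The map $k\mapsto k'$ commutes with \eqref{Dickson}. So by \eqref{dual} and (iii), it is enough to prove the first formula. Write $k=k^-$ and $\xi=\langle\Xi_-(\bmu)\rangle$. We have
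\[
K(x;k)\varepsilon=\begin{pmatrix}-k_3s(x)&k_1x-k_2/x\\k_2x-k_1/x&k_4s(x)\end{pmatrix}.
\]
The map $\rho$ does not change the coefficients of $e_1^{\otimes2p}$ and $e_2^{\otimes 2p}$. Hence $\xi_{11}=-\bk_3s(z)$ and $\xi_{22}=\bk_4s(z)$. For the same reason, every monodromy matrix satisfies
\begin{equation}\label{test}
\prod_{j=0}^{p-1}\big(M(\lambda_j)\Xi_-(\lambda_j)M(1/\lambda_j)^t\big)_{11}=\big(\bM(z)\,\xi\,\bM(1/z)^t\big)_{11}.
\end{equation}

For $\epsilon=\pm1$, apply this to the one-site matrix $M(\lambda)$ with first row $((\lambda v)^\epsilon,w)$, where $w=uv^\epsilon$, and second row zero. This is a special case of \eqref{Lax}, and the first row of its average is $(z^\epsilon,1)$. Let $i=1$ if $\epsilon=1$, and $i=2$ if $\epsilon=-1$. Since $wv^\epsilon=q^\epsilon v^\epsilon w$, the $j$-th factor in \eqref{test} equals $s(\lambda_jq^{-1/2})\,O$, where
\[
O=-k_3v^{2\epsilon}+q^{\epsilon/2}k_iv^\epsilon w+k_4w^2 .
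\]
Factor the commutative form $-k_3x^2+k_ixy+k_4y^2$ as $(f_1x+h_1y)(f_2x+h_2y)$. Then
\[
O=(f_1v^\epsilon+q^{-\epsilon/2}h_1w)(f_2v^\epsilon+q^{\epsilon/2}h_2w),\qquad
\det O=(f_1^p+h_1^p)(f_2^p+h_2^p)=-\bk_3+\bk_i+\bk_4 .
\]
As $uOu^{-1}=q^{2\epsilon}O$, the characteristic polynomial of $O$ is $x^p-\det O$. So $O^p=\det O$, and \eqref{test} gives
\[
z\,\xi_{12}+z^{-1}\xi_{21}=\bk_1s(z),\qquad z^{-1}\xi_{12}+z\,\xi_{21}=\bk_2s(z).
\]
The unique solution is $\xi_{12}=\bk_1z-\bk_2/z$ and $\xi_{21}=\bk_2z-\bk_1/z$.
\end{proof}

By \eqref{avM} and Lemma \ref{le:avK}, the trace over $S^p/W$ is
\[
\T_{S^p}(\bmu)-\T_W(\bmu)=(-1)^N\tr\big[\varepsilon^{-1}\bK_+(z)\bM(z)\bK_-(z)\,\varepsilon\,\bM(1/z)^t\big]=\bT(z).
\]
Together with \eqref{fusion} and \eqref{TW}, this proves Proposition \ref{pr:trunc}.

\end{document}
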